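\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{property}{Property}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\vect}{\boldsymbol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{\|#1\|_\diamond}
\newcommand{\iu}{\mathrm{i}}

\title{Slowly Controlled Dual Steps for Multi-Block ADMM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The direct extension of the alternating direction method of multipliers to three or more blocks may diverge. This paper shows that shortening the multiplier step repairs it, with nothing else changed. With relative dual stepsizes $1/(16m(k+1))$, the $m$-block method converges in residual, objective value and multiplier on every convex problem that has a saddle point and solvable subproblems. No strong convexity, error bound or boundedness is assumed. A parameter-free adaptive rule has the same guarantee, and has ergodic rate $O(\ln^2k/\sqrt k)$ when the solution set is bounded.

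Two constructions show that the stepsize conditions are sharp. The first is a single three-block problem on which every constant dual stepsize fails. The second gives divergence for stepsizes $ck^{-a}$ with $0<a<1$, and for $c/k$ with large $c$.
\end{abstract}

\section{Introduction}

This paper is concerned with \emph{separable} convex programs
\begin{equation}\label{eq:prob}
\begin{split}
\min&\quad f(\vect x):=f_1(\vect x^1)+\dots+f_m(\vect x^m)\\
\text{s.t.}&\quad \vect r(\vect x):=A_1\vect x^1+\dots+A_m\vect x^m-\vect b=\vect 0,
\end{split}
\end{equation}
where each $f_i:\mathbb R^{n_i}\to(-\infty,\infty]$ is closed, proper and convex, and the $A_i$ are matrices.

Given $\rho>0$, let $L(\vect x,\vect y):=f(\vect x)+\ip{\vect y}{\vect r(\vect x)}+\frac\rho2\|\vect r(\vect x)\|^2$. The alternating direction method of multipliers (\textsc{admm}) makes one Gauss--Seidel sweep over $L$ and then moves the multiplier:
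\begin{equation}\label{eq:admm}
\begin{split}
\vect x^i_{k+1}&\in\argmin_{\vect x^i}L(\vect x^1_{k+1},\dots,\vect x^{i-1}_{k+1},\vect x^i,\vect x^{i+1}_k,\dots,\vect x^m_k,\vect y_k),\quad i=1,\dots,m;\\
\vect y_{k+1}&=\vect y_k+\alpha_k\rho\,\vect r(\vect x_{k+1}).
\end{split}
\end{equation}
For $m=2$ and $\alpha_k\equiv1$, existence of a saddle point suffices for convergence of the residuals, objective values and multipliers~\cite{gm76,bpc11}. Chen, He, Ye and Yuan~\cite{chyy16} showed that this is false for $m=3$.

Convergence can be recovered by restricting the problem, for example through strong convexity of some or all of the $f_i$ together with a bound on $\rho$~\cite{hy12,lmz15,chy17}. It can also be recovered by changing the primal step. He, Tao and Yuan~\cite{hty12} append a back substitution, Deng et al.~\cite{dlpy17} use Jacobi updates with large proximal terms, and Lin, Ma and Zhang~\cite{lmz16} perturb the objective according to the target accuracy. Sun, Luo and Ye~\cite{sly20} permute the blocks at random and prove convergence of the expected iterates for linear systems.

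The least intrusive remedy is to keep~\eqref{eq:admm} and take $\alpha_k$ small. Hong and Luo~\cite{hl17} proved that a small constant stepsize works for a structured class of problems satisfying local error bounds. The admissible size depends on the error bound constants. Hong et al.~\cite{hcw20} also allowed diminishing stepsizes, again under structural assumptions that provide an error bound. In the other direction, \cite{chyy16} gives computational evidence that no single constant works for all problems. To our knowledge, two questions have remained open for general convex problems:
\begin{enumerate}
\item Is there a sequence $\{\alpha_k\}$, independent of the data, for which~\eqref{eq:admm} always converges?
\item Does every problem admit some constant stepsize, depending on the data, for which~\eqref{eq:admm} converges?
\end{enumerate}

\subsection{Contributions and Outline of the Paper}

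The answer to the first question is yes (Theorem~\ref{th:harmonic}), and the answer to the second is no (Theorem~\ref{th:constant}). Among the sequences $c(k+1)^{-a}$ with $c$ small, exactly those with $a=1$ work on every problem (Corollary~\ref{co:power}). When the feasible set and the multiplier set are bounded, any vanishing non-summable sequence drives the iterates to the set of saddle points (Theorem~\ref{th:bounded}). An adaptive rule combines unconditional convergence with a polynomial rate for bounded solution sets (Theorem~\ref{th:adaptive} and Corollary~\ref{co:rates}). Section~\ref{sec:theory} contains the positive results and Section~\ref{sec:counter} the negative ones.

The approach comes from the work of Helou and Sim\~oes~\cite{hs17} on bilevel convex optimization, which builds on the slow control of Cabot~\cite{cab05}. They follow each primary step by a secondary $\epsilon$-subgradient step whose relative length vanishes while its total length is infinite. Their operators are specified only through inequalities, and a two-case argument replaces summability of the errors. Here the sweep is the primary step and the multiplier update is the secondary one. Proposition~\ref{pr:threshold} adapts their two-case argument.

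A new difficulty is that the error in the secondary step is proportional to the distance of $\vect x_k$ from a solution, which need not stay bounded. We control it with Hardy's inequality. Bounding such a distance by the length of the path is an idea from the analysis of Dykstra's algorithm~\cite{bd86}. Merit functions that add primal and dual errors are used in~\cite{hl17} and, with diminishing dual steps for conditional gradient methods on compact sets, in~\cite{gpl18,smf20}.

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Stepsize Considerations}\label{sub:steps}

Replacing $(A_i,\vect b,\vect y)$ by $(\sqrt\rho A_i,\sqrt\rho\,\vect b,\vect y/\sqrt\rho)$, we take $\rho=1$ from now on. All stepsizes are positive. We call $\{\alpha_k\}$ a \emph{slow control} if
\begin{equation}\label{eq:slow}
\sum_{k=0}^\infty\alpha_k=\infty\quad\text{and}\quad\alpha_k\to0.
\end{equation}
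Non-summability is needed even with one block. For the scalar problem with $f\equiv0$ and constraint $x=0$, the method reads
\begin{equation}\label{eq:scalar}
x_{k+1}=-y_k,\qquad y_{k+1}=(1-\alpha_k)y_k.
\end{equation}
If $y_0\ne0$, the residual does not vanish when the $\alpha_k\in(0,1)$ are summable, nor when $\alpha_k\equiv\alpha\ge2$.

The harmonic scale enters through Hardy's inequality~\cite[Theorem~326]{hlp52}: for nonnegative $t_k$, one has $\sum_k\bigl(\frac{t_0+\dots+t_k}{k+1}\bigr)^2\le4\sum_kt_k^2$. Apply it to $(d+s_0,s_1,\dots,s_{K-1})$, where $d,s_k\ge0$, and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:hardy}
\sum_{k<K}s_k\frac{d+s_0+\dots+s_k}{k+1}\le2S_K(d+S_K),\qquad S_K:=\Bigl(\sum_{k<K}s_k^2\Bigr)^{1/2}.
\end{equation}

\subsection{Formal Algorithm Description}

Write $\vect r_k:=\vect r(\vect x_k)$. We analyze the two-step scheme
\begin{equation}\label{eq:algo}
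\begin{split}
\vect x_{k+1}&:=\mathcal S_k(\vect x_k,\vect y_k);\\
\vect y_{k+1}&:=\vect y_k+\alpha_k\vect r_{k+1},
\end{split}
\end{equation}
started at $\vect x_0\in\dom f$. For~\eqref{eq:admm}, one sweep from any point produces such an $\vect x_0$. We require a seminorm $\sn\cdot$ and a constant $\gamma\ge1$ for which the \emph{sweep operators} $\mathcal S_k$ have the next two properties, where $s_k:=\sn{\vect x_{k+1}-\vect x_k}$.

\begin{property}\label{p:descent}
$L(\vect x_{k+1},\vect y_k)\le L(\vect x_k,\vect y_k)-\frac12s_k^2$.
\end{property}

\begin{property}\label{p:error}
For every $\vect w\in\dom f$,
\[
f(\vect x_{k+1})+\ip{\vect y_k+\vect r_{k+1}}{\vect r_{k+1}-\vect r(\vect w)}\le f(\vect w)+\gamma s_k\sn{\vect x_{k+1}-\vect w}.
\]
\end{property}

Without its last term, Property~\ref{p:error} would say that $\vect x_{k+1}$ minimizes $L(\cdot,\vect y_k)$, so that the second line of~\eqref{eq:algo} would be an exact dual gradient step. Thus the quantity $s_k$ that makes the dual step inexact also forces a decrease in Property~\ref{p:descent}.

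\begin{lemma}\label{le:sweep}
Suppose the subproblems in~\eqref{eq:admm} have minimizers. Then the sweep satisfies Properties~\ref{p:descent} and~\ref{p:error} with $\gamma=m$. The same holds if the order of the blocks changes with $k$, and if terms $\frac12\ip{\vect x^i-\vect x_k^i}{P_i(\vect x^i-\vect x_k^i)}$, with fixed symmetric $P_i\succeq0$, are added to the subproblems.
\end{lemma}

\begin{proof}
Let $\|\vect v\|_i^2:=\|A_i\vect v\|^2+\ip{\vect v}{P_i\vect v}$ and $\sn{\vect x}^2:=\sum_i\|\vect x^i\|_i^2$. This seminorm does not depend on the order, so we may assume that sweep $k$ uses the natural one. Put $\vect d^i:=\vect x^i_{k+1}-\vect x^i_k$.

The objective of subproblem $i$ is a convex function plus $\frac12\|\cdot\|_i^2$. Its value at $\vect x_k^i$ therefore exceeds its minimum by at least $\frac12\|\vect d^i\|_i^2$. The added term is nonnegative and vanishes at $\vect x_k^i$, so $L$ decreases by at least this amount. Summation over $i$ gives Property~\ref{p:descent}.

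The optimality condition for subproblem $i$ is
\begin{equation}\label{eq:opt}
-A_i^T\Bigl(\vect y_k+\vect r_{k+1}-\sum_{j>i}A_j\vect d^j\Bigr)-P_i\vect d^i\in\partial f_i(\vect x^i_{k+1}).
\end{equation}
Adding the corresponding subgradient inequalities at the points $\vect w^i$, we obtain
\[
f(\vect w)\ge f(\vect x_{k+1})+\ip{\vect y_k+\vect r_{k+1}}{\vect r_{k+1}-\vect r(\vect w)}-\sum_{i\le j}\|\vect d^j\|_j\|\vect x^i_{k+1}-\vect w^i\|_i.
\]
The last sum is at most $ms_k\sn{\vect x_{k+1}-\vect w}$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Convergence Results}

The following notation is used in the rest of this section:
\begin{itemize}
\item $f^*$ is the optimal value of~\eqref{eq:prob} and $X^*$ is its solution set;
\item $Y^*:=\{\vect y:f(\vect w)+\ip{\vect y}{\vect r(\vect w)}\ge f^*\text{ for all }\vect w\}$ is the closed convex set of multipliers;
\item $\vect x^*\in X^*$ is fixed, $D_k:=\sn{\vect x_k-\vect x^*}$ and $\epsilon_k:=\gamma s_kD_{k+1}$;
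\item $E_k(\vect y):=f(\vect x_k)-f^*+\ip{\vect y}{\vect r_k}+\frac14\|\vect r_k\|^2$;
\item $W_k(\vect y):=L(\vect x_k,\vect y_k)-f^*+\|\vect y_k-\vect y\|^2$.
\end{itemize}
Our standing assumptions are Properties~\ref{p:descent} and~\ref{p:error} and the existence of a saddle point, that is, $f^*$ is finite and $X^*$ and $Y^*$ are nonempty. We say that the method \emph{converges} if
\[
\vect r_k\to\vect0,\qquad f(\vect x_k)\to f^*,\qquad\vect y_k\to\bar{\vect y}\ \text{ for some }\bar{\vect y}\in Y^*.
\]
In that case every cluster point of $\{\vect x_k\}$ solves~\eqref{eq:prob}, because $f$ is closed.

For $\vect y\in Y^*$, the definition of $Y^*$ and completion of the square give
\begin{equation}\label{eq:pos}
E_k(\vect y)\ge\tfrac14\|\vect r_k\|^2,\qquad
W_k(\vect y)=E_k(\vect y)+\|\vect y_k-\vect y+\tfrac12\vect r_k\|^2\ge\tfrac12\|\vect y_k-\vect y\|^2.
\end{equation}
Hence the method converges as soon as $W_k(\bar{\vect y})\to0$ for some $\bar{\vect y}\in Y^*$.

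After two lemmas, we prove two propositions whose hypotheses involve the iterates. The subsequent subsections replace those hypotheses by conditions that can be checked in advance.

\begin{lemma}\label{le:main}
If $\alpha_k\le1/2$ and $\vect y\in Y^*$, then
\begin{equation}\label{eq:main}
W_{k+1}(\vect y)\le W_k(\vect y)-\tfrac12s_k^2-2\alpha_kE_{k+1}(\vect y)+2\alpha_k\epsilon_k.
\end{equation}
\end{lemma}

\begin{proof}
Property~\ref{p:error} at $\vect w=\vect x^*$ can be written as
\[
\ip{\vect y_k-\vect y}{\vect r_{k+1}}\le\epsilon_k-E_{k+1}(\vect y)-\tfrac34\|\vect r_{k+1}\|^2.
\]
Consequently,
\[
\|\vect y_{k+1}-\vect y\|^2\le\|\vect y_k-\vect y\|^2-2\alpha_kE_{k+1}(\vect y)+2\alpha_k\epsilon_k-\alpha_k(\tfrac32-\alpha_k)\|\vect r_{k+1}\|^2.
\]
Property~\ref{p:descent} gives $L(\vect x_{k+1},\vect y_{k+1})\le L(\vect x_k,\vect y_k)-\frac12s_k^2+\alpha_k\|\vect r_{k+1}\|^2$. Add the last two inequalities and use $\frac32-\alpha_k\ge1$.
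\end{proof}

\begin{lemma}\label{le:cluster}
Let $\{\alpha_k\}$ be bounded. Suppose that $s_k\to0$, $\epsilon_k\to0$, $\vect r_{k+1}\to\vect0$ and $f(\vect x_{k+1})\to f^*$ along an infinite index set $\mathcal K$. If $\{\vect y_k\}$ or $Y^*$ is bounded, then $\liminf_{k\in\mathcal K}W_{k+1}(\bar{\vect y})=0$ for some $\bar{\vect y}\in Y^*$.
\end{lemma}

\begin{proof}
Put $\vect u_k:=\vect y_k+\vect r_{k+1}$. For fixed $\vect w\in\dom f$, the error term in Property~\ref{p:error} is at most $\epsilon_k+\gamma s_k\sn{\vect x^*-\vect w}$. Thus, along $\mathcal K$,
\begin{equation}\label{eq:limit}
f^*+\ip{\vect u_k}{\vect r_{k+1}-\vect r(\vect w)}\le f(\vect w)+o(1).
\end{equation}
Suppose $\{\vect u_k\}_{k\in\mathcal K}$ is unbounded, so that $\{\vect y_k\}$ is unbounded. Pass to a subsequence with $\|\vect u_k\|\to\infty$ and $\vect u_k/\|\vect u_k\|\to\vect u$. Division of~\eqref{eq:limit} by $\|\vect u_k\|$ shows that $\ip{\vect u}{\vect r(\vect w)}\ge0$ on $\dom f$. Then $Y^*+t\vect u\subset Y^*$ for all $t\ge0$, so $Y^*$ is unbounded too, contrary to the hypothesis.

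Hence $\vect u_k\to\bar{\vect y}$ along a subsequence of $\mathcal K$, and $\bar{\vect y}\in Y^*$ by~\eqref{eq:limit}. Along that subsequence $\vect y_{k+1}\to\bar{\vect y}$ and $L(\vect x_{k+1},\vect y_{k+1})\to f^*$.
\end{proof}

\begin{proposition}\label{pr:summable}
If $\alpha_k\le1/2$, $\sum_k\alpha_k=\infty$ and $\sum_k\alpha_k\epsilon_k<\infty$, then the method converges.
\end{proposition}

\begin{proof}
By~\eqref{eq:main}, for each $\vect y\in Y^*$ the nonnegative sequence $W_k(\vect y)+2\sum_{j\ge k}\alpha_j\epsilon_j$ is nonincreasing. So $W_k(\vect y)$ has a finite limit, and $\{\vect y_k\}$ is bounded by~\eqref{eq:pos}. Fix $\vect y\in Y^*$. Summation of~\eqref{eq:main} gives
\[
\sum_ks_k^2<\infty\quad\text{and}\quad\sum_k\alpha_k\bigl(E_{k+1}(\vect y)+\epsilon_k\bigr)<\infty.
\]
Since $\sum_k\alpha_k=\infty$, we have $E_{k+1}(\vect y)+\epsilon_k\to0$ along some infinite set $\mathcal K$. There $\vect r_{k+1}\to\vect0$ by~\eqref{eq:pos}, and therefore $f(\vect x_{k+1})\to f^*$. Lemma~\ref{le:cluster} provides $\bar{\vect y}\in Y^*$ for which a subsequence of $W_k(\bar{\vect y})$ vanishes. As this sequence has a limit, the limit is zero.
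\end{proof}

\begin{proposition}\label{pr:threshold}
Assume that $\{\alpha_k\}$ is a slow control, $Y^*$ is bounded and $D_k^2=O(1+\|\vect r_k\|^2)$. Then $\vect r_k\to\vect0$, $f(\vect x_k)\to f^*$ and $\operatorname{dist}(\vect y_k,Y^*)\to0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:pos}, there is $M$ such that $4\gamma^2D_k^2\le M(1+E_k(\vect y))$ for all $k$ and all $\vect y\in Y^*$. Also $2\alpha_k\epsilon_k\le\frac14s_k^2+4\gamma^2\alpha_k^2D_{k+1}^2$. Let $V_k:=\min_{\vect y\in Y^*}W_k(\vect y)$, which is attained at the projection $\hat{\vect y}_k$ of $\vect y_k$ onto $Y^*$. Once $\alpha_k\le\min\{1/2,1/M\}$, inequality~\eqref{eq:main} implies
\begin{equation}\label{eq:V}
V_{k+1}\le V_k-\tfrac14s_k^2-\alpha_kE_{k+1}(\hat{\vect y}_k)+M\alpha_k^2.
\end{equation}
Fix $\delta>0$. We claim that there is $c>0$ such that every sufficiently large $k$ falls in one of two cases:
\begin{enumerate}
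\item $V_{k+1}\le V_k-c\alpha_k$;
\item $V_{k+1}\le\delta$.
\end{enumerate}
Otherwise there is an infinite set $\mathcal K$ along which $V_{k+1}>\delta$ and $V_k-V_{k+1}\le o(\alpha_k)$. By~\eqref{eq:V}, $s_k\to0$ and $E_{k+1}(\hat{\vect y}_k)\to0$ along $\mathcal K$. Hence, along $\mathcal K$, we have $\vect r_{k+1}\to\vect0$, $D_{k+1}$ is bounded and $\epsilon_k\to0$. Boundedness of $Y^*$ gives also $f(\vect x_{k+1})\to f^*$. Lemma~\ref{le:cluster} now contradicts $V_{k+1}>\delta$, which proves the claim.

Since $V_k\ge0$ and $\sum_k\alpha_k=\infty$, Case~2 occurs for arbitrarily large $k$. Once $V_k\le\delta$, either case gives $V_{k+1}\le\delta$. As $\delta$ was arbitrary, $V_k\to0$. The conclusions follow from~\eqref{eq:pos} at $\vect y=\hat{\vect y}_k$ and the boundedness of $Y^*$.
\end{proof}

\subsection{Algorithms with Prescribed Stepsizes}

The next theorem answers the first question of the introduction. Recall that $\gamma=m$ for~\eqref{eq:admm}.

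\begin{theorem}\label{th:harmonic}
If $\sum_k\alpha_k=\infty$ and
\begin{equation}\label{eq:harm}
\alpha_k\le\frac1{16\gamma(k+1)}
\end{equation}
for all large $k$, then the method converges.
\end{theorem}

\begin{proof}
After discarding finitely many iterations and renumbering, \eqref{eq:harm} holds for all $k$. Since $D_{k+1}\le D_0+s_0+\dots+s_k$, inequality~\eqref{eq:hardy} gives
\begin{equation}\label{eq:absorb}
2\sum_{k<K}\alpha_k\epsilon_k\le\tfrac14S_K(D_0+S_K)\le\tfrac38S_K^2+\tfrac18D_0^2.
\end{equation}
Summing~\eqref{eq:main} for some $\vect y\in Y^*$, we find
\begin{equation}\label{eq:apriori}
W_K(\vect y)+\tfrac18S_K^2+2\sum_{k<K}\alpha_kE_{k+1}(\vect y)\le W_0(\vect y)+\tfrac18D_0^2.
\end{equation}
Thus $\{S_K\}$ is bounded, and $\sum_k\alpha_k\epsilon_k<\infty$ by~\eqref{eq:absorb}. Proposition~\ref{pr:summable} applies.
\end{proof}

The sequence $\alpha_k=1/((k+2)\ln(k+2))$ satisfies these hypotheses for every $\gamma$. It therefore works for all data, all penalties, all numbers of blocks and all sweep orders at once. On bounded problems, longer steps are allowed.

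\begin{theorem}\label{th:bounded}
Let $\{\alpha_k\}$ be any slow control. Suppose that $Y^*$ is bounded and that $C:=\{\vect x\in\overline{\dom f}:\vect r(\vect x)=\vect0\}$ is bounded (or $\{\vect x_k\}$ is bounded). Then $\vect r_k\to\vect0$, $f(\vect x_k)\to f^*$, and the distance from $(\vect x_k,\vect y_k)$ to $X^*\times Y^*$ tends to zero.
\end{theorem}

\begin{proof}
Suppose $C$ lies in the open ball of radius $R$ about $\vect x^*$. By compactness, there is $c>0$ such that $\|\vect r(\vect x)\|\ge c$ whenever $\vect x\in\overline{\dom f}$ and $\|\vect x-\vect x^*\|=R$. Since $\dom f$ is convex and $\vect r$ is affine with $\vect r(\vect x^*)=\vect0$, we get $\|\vect x-\vect x^*\|\le R\max\{1,\|\vect r(\vect x)\|/c\}$ on $\dom f$.

Under either hypothesis, then, $\|\vect x_k-\vect x^*\|^2=O(1+\|\vect r_k\|^2)$, and Proposition~\ref{pr:threshold} applies. It follows that $\{\vect x_k\}$ is bounded, and its cluster points lie in $X^*$ because $f$ is closed.
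\end{proof}

\subsection{An Algorithm with Adaptive Stepsizes}

The error $\epsilon_k$ is bounded by a constant times a quantity that is known before $\alpha_k$ has to be chosen. Algorithm~\ref{al:adaptive} accumulates this quantity and shortens the step accordingly, in the spirit of AdaGrad~\cite{dhs11}.

\begin{algorithm}[ht]
\caption{\textsc{admm} with Adaptive Dual Steps}\label{al:adaptive}
\begin{algorithmic}[1]
\Require $\vect x_0\in\dom f$, $\vect y_0$
\State $B_{-1}=3$
\For{$k=0,1,2,\dots$}
\State $\vect x_{k+1}=\mathcal S_k(\vect x_k,\vect y_k)$
\State $B_k=B_{k-1}+\sn{\vect x_{k+1}-\vect x_k}\,(1+\sn{\vect x_{k+1}-\vect x_0})$
\State $\alpha_k=1/(B_k\ln^2B_k)$
\State $\vect y_{k+1}=\vect y_k+\alpha_k\vect r(\vect x_{k+1})$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:adaptive}
Algorithm~\ref{al:adaptive} converges. If $X^*$ is bounded, then $1/\alpha_k=O(\sqrt k\ln^2k)$.
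\end{theorem}

\begin{proof}
Clearly $\alpha_k\le1/2$. Put $b_k:=B_k-B_{k-1}$. The triangle inequality gives $\epsilon_k\le\gamma\max\{1,D_0\}b_k$, so
\begin{equation}\label{eq:budget}
\sum_k\alpha_k\epsilon_k\le\gamma\max\{1,D_0\}\int_3^\infty\frac{dt}{t\ln^2t}\le\gamma\max\{1,D_0\}.
\end{equation}
Summation of~\eqref{eq:main} then yields $\sum_ks_k^2<\infty$. By~\eqref{eq:hardy} with $d=1$, we get $\sum_kb_k/(k+1)<\infty$. It follows that $B_k=O(k+1)$. Exchanging the order of summation and using $\sum_{k\ge j}(k+1)^{-2}\le2/(j+1)$, it also follows that $\sum_kB_k/(k+1)^2<\infty$. Now
\[
\Bigl(\sum_{k<K}\frac1{(k+1)\ln B_k}\Bigr)^2\le\Bigl(\sum_{k<K}\alpha_k\Bigr)\Bigl(\sum_{k<K}\frac{B_k}{(k+1)^2}\Bigr),
\]
and the left-hand side tends to infinity. Thus $\sum_k\alpha_k=\infty$, and Proposition~\ref{pr:summable} gives convergence.

For $\vect y\in Y^*$, the closed convex function $f-f^*+\ip{\vect y}{\vect r(\cdot)}+\frac14\|\vect r(\cdot)\|^2$ is nonnegative and vanishes exactly on $X^*$. If $X^*$ is bounded, so are all its sublevel sets~\cite[Corollary~8.7.1]{roc70}. Since $E_k(\vect y)\to0$, the sequence $\{\vect x_k\}$ is then bounded. Hence $B_k=O(1+s_0+\dots+s_k)=O(\sqrt k)$.
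\end{proof}

\subsection{Stopping Criterion}

The accumulated stepsize controls the error of the averaged iterate. Fix $\vect y^*\in Y^*$ and let
\[
\Lambda_K:=\sum_{k<K}\alpha_k,\qquad\bar{\vect x}_K:=\frac1{\Lambda_K}\sum_{k<K}\alpha_k\vect x_{k+1}.
\]

\begin{lemma}\label{le:rate}
If $\Omega$ bounds both $W_0(\vect y^*)$ and $W_K(\vect y^*)+2\sum_{k<K}\alpha_kE_{k+1}(\vect y^*)$ from above, then
\[
\|\vect r(\bar{\vect x}_K)\|\le\frac{\sqrt{8\Omega}}{\Lambda_K},\qquad
|f(\bar{\vect x}_K)-f^*|\le\frac{\Omega/2+\|\vect y^*\|\sqrt{8\Omega}}{\Lambda_K}.
\]
\end{lemma}

\begin{proof}
We have $\Lambda_K\vect r(\bar{\vect x}_K)=\vect y_K-\vect y_0$, and both multipliers are within $\sqrt{2\Omega}$ of $\vect y^*$ by~\eqref{eq:pos}. Convexity gives $0\le f(\bar{\vect x}_K)-f^*+\ip{\vect y^*}{\vect r(\bar{\vect x}_K)}\le\Omega/(2\Lambda_K)$.
\end{proof}

Given estimates of $\Omega$ and $\|\vect y^*\|$, one may therefore stop when $\Lambda_K$ passes a threshold.

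\begin{corollary}\label{co:rates}
Both errors in Lemma~\ref{le:rate} are
\begin{enumerate}
\item $O(1/\ln K)$ for $\alpha_k=1/(16\gamma(k+1))$;
\item $O(\ln^2K/\sqrt K)$ for Algorithm~\ref{al:adaptive}, if $X^*$ is bounded;
\item $O(1/\sqrt K)$ after $K$ steps with $\alpha_k\equiv1/(2\sqrt K)$, if $\dom f$ is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case take $\Omega=W_0(\vect y^*)+D_0^2/8$, by~\eqref{eq:apriori}. In the second take $\Omega=W_0(\vect y^*)+2\gamma\max\{1,D_0\}$, by~\eqref{eq:main} and~\eqref{eq:budget}, and use $\Lambda_K\ge K\alpha_{K-1}$. In the third, let $D$ be the diameter of $\dom f$ in $\sn\cdot$. Then $2\alpha_k\epsilon_k-\frac12s_k^2\le2\gamma^2\alpha_k^2D^2$, so $\Omega=W_0(\vect y^*)+\gamma^2D^2/2$ is admissible.
\end{proof}

\section{Counterexample Presentation}\label{sec:counter}

This section concerns the plain iteration~\eqref{eq:admm} with $m=3$ and $\rho=1$. We identify $\mathbb C$ with $\mathbb R^2$, so that $\ip uv=\re(\bar uv)$ and transposes become Hermitian adjoints. The imaginary unit is $\iu$. In both examples the matrices $A_j$ are injective, so the sweep is well defined and is characterized by~\eqref{eq:opt} with $P_j=0$.

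In each case we prescribe an orbit and then find convex functions with the subgradients that~\eqref{eq:opt} demands. Recovering a convex function from its affine minorants is classical~\cite[Theorem~24.8]{roc70}, and interpolation is used to build other convex counterexamples in~\cite{bp22}.

\subsection{Constant Stepsizes}

\begin{theorem}\label{th:constant}
There is a three-block problem~\eqref{eq:prob}, with a saddle point and a unique solution, that has the following property. For every $\alpha>0$ there is a starting point from which~\eqref{eq:admm} with $\alpha_k\equiv\alpha$ has $\vect r_k\not\to\vect0$.
\end{theorem}

The example is invariant under rotations. For each $\alpha\in(0,2]$ it has a circular orbit, whose radius depends on $\alpha$. We need one estimate.

\begin{lemma}\label{le:R}
There is $C_0\ge1$ such that $R_p(v):=v|v|^p-v-p\re(v-1)$ satisfies $|R_p(v)|\le C_0p|v-1|^2$ for all $v\in\mathbb C$ and $p\in(0,1/2]$.
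\end{lemma}

\begin{proof}
For $v\ne0$ we have $p^{-1}(v|v|^p-v)=v\ln|v|\int_0^1|v|^{\tau p}d\tau$. The first-order Taylor polynomial of this function at $1$ is $\re(v-1)$, and its second derivatives on $|v-1|\le1/2$ are bounded uniformly in $p$. Outside that disk, both the function and $\re(v-1)$ are $O(1+|v|^2)=O(|v-1|^2)$, again uniformly in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:constant}]
It suffices to treat $\alpha\in(0,2]$. Larger values are covered by appending the independent scalar problem behind~\eqref{eq:scalar} to the first block.

\emph{The problem.} Let $p:=1/(18C_0)$, and let $\delta\ge6$ be a constant to be fixed below. Choose unit vectors $\vect a_1,\vect a_2\in\mathbb C^2$ with $c:=\vect a_1^*\vect a_2=-\iu/2$. The blocks are $x^1,x^2\in\mathbb C$ and $\vect x^3=(\xi,\zeta)\in\mathbb C^2$, and the residual is
\[
\vect r(\vect x):=\bigl(\vect a_1x^1+\vect a_2x^2-(\vect a_1+\vect a_2)\xi,\ \zeta\bigr)\in\mathbb C^2\times\mathbb C.
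\]
Take $f_1=f_2=0$, and let $f_3$ be the supremum of the affine minorants of
\[
H(\xi,\zeta):=\begin{cases}\dfrac{\delta|\xi|^{2+2p}}{2+2p}&\text{if }\zeta=\xi|\xi|^p,\\[4pt] \infty&\text{otherwise.}\end{cases}
\]
Then $f_3(0,0)=0$ and $f_3(\xi,\zeta)\ge\delta|\xi|^{2+2p}/(2+2p)$. So $\vect0$ is the unique solution, and $\vect0$ is a multiplier.

\emph{The orbit.} Fix $\alpha\in(0,2]$. For $\beta\in[2\delta,8\delta]$ define
\[
\omega:=2\arctan\frac\alpha{2\beta},\quad\mu:=e^{\iu\omega},\quad d:=1-\bar\mu,\quad\kappa:=1+\frac\alpha{\mu-1}=1-\frac\alpha2-\iu\beta.
\]
Note that $0<\omega\le1/\delta$ and $2\delta\le|\kappa|\le9\delta$. We look for $t>0$ and $e_1,e_2\in\mathbb C$ such that, with
\[
\vect x:=\bigl(t+e_1,\ t+e_2,\ (t,t^{1+p})\bigr),\qquad\vect y:=\frac{\alpha\,\vect r(\vect x)}{\mu-1},
\]
the sweep from $(\bar\mu\vect x,\vect y)$ returns $\vect x$. The next multiplier is then $\mu\vect y$, so one iteration multiplies the pair by $\mu$. The iteration commutes with multiplication by unimodular numbers, and so every later iteration does the same. This gives $\|\vect r_k\|\ge t^{1+p}$ for all $k$.

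Since $\vect y+\vect r(\vect x)=\kappa\vect r(\vect x)$, conditions~\eqref{eq:opt} for the first two blocks read
\[
\kappa(e_1+ce_2)=d(ce_2-t),\qquad\kappa(\bar ce_1+e_2)=-d(1+\bar c)t.
\]
They are solved by $e_2=-4dt/(3\kappa+d)$, with $e_1$ given by the first equation. The sum of their left-hand sides is the first component of the subgradient required for the third block. The remaining condition is therefore
\begin{equation}\label{eq:third}
(tZ,\,-\kappa t^{1+p})\in\partial f_3(t,t^{1+p}),\qquad Z:=-d\Bigl(2+\bar c+\frac{4cd}{3\kappa+d}\Bigr).
\end{equation}

\emph{Choice of the parameters.} As $\delta\to\infty$, we have $Z/\omega\to\frac12-2\iu$, uniformly in $\alpha$ and $\beta$. Fix $\delta$ so large that $\re Z>0$ and $-\im Z/\re Z\in[3,5]$ for all admissible $\alpha$ and $\beta$.

The number $N:=\delta+\kappa+p\re\kappa$ has real part in $[\delta,\delta+2]$ and imaginary part $-\beta$. Thus $-\im N/\re N$ is at most $2$ at $\beta=2\delta$, and at least $6$ at $\beta=8\delta$. By continuity, $Z$ is a positive multiple of $N$ for some $\beta$. Fix this $\beta$, and define $t$ by $Z=t^{2p}N$.

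\emph{Verification of~\eqref{eq:third}.} It is enough that $H$ minus the linear function in~\eqref{eq:third} be minimized at $(t,t^{1+p})$. Substituting $\xi=tv$ and dividing by $t^{2+2p}$, we must show that
\[
\phi(v):=\frac{\delta|v|^{2+2p}}{2+2p}-\ip Nv+\ip\kappa{v|v|^p}
\]
is minimized at $v=1$. Use $|v|^{2+2p}\ge1+(1+p)(|v|^2-1)$ and Lemma~\ref{le:R}. The terms linear in $v-1$ cancel by the definition of $N$, leaving
\[
\phi(v)-\phi(1)\ge\frac\delta2|v-1|^2+\ip\kappa{R_p(v)}\ge\Bigl(\frac\delta2-9\delta C_0p\Bigr)|v-1|^2=0.\qedhere
\]
\end{proof}

\subsection{Slowly Vanishing Stepsizes}

\begin{theorem}\label{th:spiral}
There is an absolute constant $\eta>0$ with the following property. Suppose that $\alpha_k\in(0,1)$ for all $k$ and that, for all large $k$,
\begin{equation}\label{eq:regular}
\alpha_k\le\eta\quad\text{and}\quad\Bigl|\frac1{\alpha_{k+1}}-\frac1{\alpha_k}\Bigr|\le\eta.
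\end{equation}
Then there are convex functions $f_1,f_2,f_3:\mathbb R^4\to[0,\infty)$ vanishing at $\vect0$, and a starting point, such that~\eqref{eq:admm} with the constraint $\vect x^1+\vect x^2+\vect x^3=\vect0$ has $\|\vect r_k\|\to\infty$.
\end{theorem}

The origin is a saddle point of such a problem. Condition~\eqref{eq:regular} holds eventually for $ck^{-a}$ with $0<a<1$ and any $c>0$. It also holds eventually for $c/k$ with $c\ge1/\eta$.

We first assume that~\eqref{eq:regular} holds for all $k$. The orbit will follow the spiral
\[
\lambda:=\frac1{1-10\iu},\qquad q_0:=1,\qquad q_{k+1}:=(1+\lambda\alpha_k)q_k.
\]
Note that $\re\lambda>0$. Put $U_k:=\sqrt{\alpha_k}\,q_k$ and $N_k:=|U_k|^2$, and let $\Delta$ denote the forward difference. Below, $\eta$ is small, and implied constants do not depend on $\eta$, on the indices or on $\{\alpha_k\}$. From~\eqref{eq:regular},
\begin{equation}\label{eq:ratios}
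\frac{\alpha_{k+1}}{\alpha_k}=1+O(\eta)\alpha_k,\qquad\frac{N_{k+1}}{N_k}=1+\bigl(2\re\lambda+O(\eta)\bigr)\alpha_k.
\end{equation}
Since $1/\alpha_k\le1/\alpha_0+\eta k$, we have $\sum_k\alpha_k=\infty$, so $N_k$ increases to infinity. Taking logarithms in~\eqref{eq:ratios} and summing, we obtain
\begin{equation}\label{eq:logs}
|\ln(\alpha_l/\alpha_k)|\le O(\eta)\,|\ln(N_l/N_k)|.
\end{equation}

For a complex sequence $\{w_k\}$, a constant $a\in\mathbb C$ and $\theta\in\{0,\frac12,1\}$, write $w\approx a\alpha^\theta q$ if
\[
w_k=\bigl(a+O(\eta)\bigr)\alpha_k^\theta q_k\quad\text{and}\quad\Delta w_k=\bigl(a+O(\eta)\bigr)\alpha_k^\theta\Delta q_k.
\]
By~\eqref{eq:ratios}, the sequence $\alpha_k^\theta q_k$ satisfies this with $a=1$. For fixed $\theta$ the relation respects linear combinations. Because $\alpha_k\le\eta$, it is also preserved when $w_k$ is replaced by $w_{k-1}$.

\begin{lemma}\label{le:interp}
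Fix $a,b,c,d\in\mathbb C$ such that $h:=\bar ac+\bar bd$ is real and positive. For $k\ge1$, let $\vect z_k=(z_k',z_k'')$ and $\vect g_k=(g_k',g_k'')$ in $\mathbb C^2$ satisfy
\[
z'\approx aq,\qquad z''\approx b\alpha^{1/2}q,\qquad g'\approx c\alpha q,\qquad g''\approx d\alpha^{1/2}q.
\]
If $\eta$ is small enough, there is a convex $\varphi:\mathbb C^2\to[0,\infty)$ with $\varphi(\vect0)=0$ and $\vect g_k\in\partial\varphi(\vect z_k)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Define $F_1:=hN_1/2$ and $\Delta F_k:=\frac12\ip{\vect g_k+\vect g_{k+1}}{\Delta\vect z_k}$. Then
\[
\Delta F_k=\bigl(h\re\lambda+O(\eta)\bigr)\alpha_kN_k=\bigl(h/2+O(\eta)\bigr)\Delta N_k.
\]
Summation gives the first of the following estimates, and the second is direct:
\begin{equation}\label{eq:F}
F_k=\bigl(h/2+O(\eta)\bigr)N_k,\qquad\ip{\vect g_k}{\vect z_k}=\bigl(h+O(\eta)\bigr)N_k.
\end{equation}
We claim that $G_{k,l}:=F_l-F_k-\ip{\vect g_k}{\vect z_l-\vect z_k}\ge0$ for all $k,l\ge1$. Let $Q:=\max\{N_k/N_l,N_l/N_k\}$.

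\emph{Distant indices.} For small $\eta$, \eqref{eq:logs} gives $\alpha_k/\alpha_l\le Q^{1/2}$. So, with $C$ independent of $\eta$,
\[
|\ip{\vect g_k}{\vect z_l}|\le C\sqrt{N_kN_l}\,\bigl(1+\sqrt{\alpha_k/\alpha_l}\bigr)\le2CQ^{-1/4}\max\{N_k,N_l\}.
\]
By~\eqref{eq:F}, $G_{k,l}\ge\frac h4(N_k+N_l)-\ip{\vect g_k}{\vect z_l}$. The claim follows whenever $Q\ge Q_0:=(8C/h)^4$.

\emph{Nearby indices.} Let $Q<Q_0$, and let $I$ be the set of $n$ with $\min\{k,l\}\le n<\max\{k,l\}$. By~\eqref{eq:logs}, $\alpha_n=(1+O(\eta))\alpha_k$ on $I$. Hence, for $n,n'\in I$,
\[
\ip{\Delta\vect g_n}{\Delta\vect z_{n'}}=h\alpha_k\ip{\Delta q_n}{\Delta q_{n'}}+O(\eta)\alpha_k|\Delta q_n||\Delta q_{n'}|.
\]
By the definition of $F$, the number $G_{k,l}$ equals $\frac12\sum_{n\in I}\ip{\Delta\vect g_n}{\Delta\vect z_n}$ plus the sum of the terms $\ip{\Delta\vect g_n}{\Delta\vect z_{n'}}$ over $n<n'$ in $I$ if $l>k$, or over $n>n'$ in $I$ if $l<k$. In either case,
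\[
G_{k,l}=\frac{h\alpha_k}2|q_l-q_k|^2+O(\eta)\alpha_k\Bigl(\sum_{n\in I}|\Delta q_n|\Bigr)^2.
\]
Moreover, $|q_{n+1}|-|q_n|\ge(\re\lambda/|\lambda|)|\Delta q_n|$, so $\sum_{n\in I}|\Delta q_n|=O(|q_l-q_k|)$. Thus $G_{k,l}\ge0$ for small $\eta$, and the claim is proven.

Now set
\[
\varphi(\vect z):=\max\Bigl\{0,\ \sup_{k\ge1}\bigl(F_k+\ip{\vect g_k}{\vect z-\vect z_k}\bigr)\Bigr\}.
\]
The claim and $F_l\ge0$ give $\varphi(\vect z_l)=F_l$, and hence $\vect g_l\in\partial\varphi(\vect z_l)$. By~\eqref{eq:F}, the $k$-th affine function is at most $-hN_k/4+O(\sqrt{N_k})\|\vect z\|$. Therefore $\varphi(\vect z)=O(\|\vect z\|^2)$, so $\varphi$ is finite and vanishes at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spiral}]
\emph{The constants.} Let
\[
(a_1,a_2,a_3):=(1,-\iu,-1+\iu),\quad c_j:=\lambda\sum_{l>j}a_l,\quad\sigma:=\sqrt{2.1/101},\quad d:=-\sigma(1+1/\lambda).
\]
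Then $\sum_ja_j=0$ and $\sum_{j<l}\bar a_ja_l=-2-\iu$, so
\[
\sum_j\bar a_jc_j+\sigma d=\frac{8-21\iu}{101}-\frac{4.2-21\iu}{101}=\frac{3.8}{101}=:3h.
\]
Define $b_j$ by $\bar a_jc_j+\bar b_jd=h$. Summation over $j$ shows that $\sum_jb_j=\sigma$.

\emph{The orbit.} Set $\vect x_k^j:=(a_jq_k,b_jU_k)$, so that $\vect r_k=(0,\sigma U_k)$ and $\|\vect r_k\|\to\infty$. Set $\vect y_k:=(0,v_k)$, where $v_0:=\sigma U_0/\lambda$ and $v_{k+1}:=v_k+\alpha_k\sigma U_{k+1}$. This is the multiplier update of~\eqref{eq:admm}. By~\eqref{eq:ratios},
\[
\Delta v_k-\frac\sigma\lambda\Delta U_k=O(\eta)\alpha_k|U_k|=O(\eta)\bigl(|U_{k+1}|-|U_k|\bigr).
\]
This estimate and its sum over the indices give $v\approx(\sigma/\lambda)\alpha^{1/2}q$.

For $k\ge1$, the subgradient that~\eqref{eq:opt} requires at $\vect x_k^j$ is
\[
\vect g_k^j:=\Bigl(c_j\alpha_{k-1}q_{k-1},\ \ -v_{k-1}-\sigma U_k+(U_k-U_{k-1})\sum_{l>j}b_l\Bigr).
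\]
By the rules for $\approx$, its first component is $\approx c_j\alpha q$ and its second is $\approx d\alpha^{1/2}q$. Three applications of Lemma~\ref{le:interp} provide $f_1,f_2,f_3$ for which these sequences are an orbit of~\eqref{eq:admm}.

\emph{The initial iterations.} If~\eqref{eq:regular} holds only for $k\ge k_0$, apply the construction to that tail. An iteration depends only on the triple $(\vect x^2,\vect x^3,\vect y)$. So it remains to check that, for $\alpha\in(0,1)$, every triple $(\vect x_+^2,\vect x_+^3,\vect y_+)$ has a predecessor.

The $f_j$ are finite, hence subdifferentiable everywhere. Choose $\vect g^3\in\partial f_3(\vect x^3_+)$ and put
\[
\vect r:=-\frac{\vect g^3+\vect y_+}{1-\alpha},\qquad\vect y:=\vect y_+-\alpha\vect r,\qquad\vect x_+^1:=\vect r-\vect x^2_+-\vect x^3_+.
\]
Choose $\vect g^j\in\partial f_j(\vect x_+^j)$ for $j=1,2$, and put $\vect x^2:=\vect x_+^2-\vect g^1+\vect g^2$ and $\vect x^3:=\vect x_+^3-\vect g^2+\vect g^3$. Since $\vect y+\vect r=-\vect g^3$, condition~\eqref{eq:opt} holds for all three blocks. Going back $k_0$ times gives the starting point.
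\end{proof}

\begin{corollary}\label{co:power}
Let $m\ge3$, $0<c\le1/(16m)$ and $a\ge0$, and put $\alpha_k=c(k+1)^{-a}$. Iteration~\eqref{eq:admm} converges from every starting point, on every $m$-block problem with a saddle point and solvable subproblems, if and only if $a=1$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:harmonic} covers $a=1$. Failure follows from Theorem~\ref{th:constant} for $a=0$, from Theorem~\ref{th:spiral} for $0<a<1$, and from~\eqref{eq:scalar} for $a>1$. The examples are padded to $m$ blocks with variables fixed at zero.
\end{proof}

\section{Conclusions}

Treating the multiplier update as a slowly controlled inexact step makes the direct multi-block \textsc{admm} converge under the hypotheses of the classical two-block theorem. The subproblems are unchanged and no correction step is needed. Constant stepsizes cannot achieve this, even when tuned to the problem. For stepsizes $c/k$, convergence on all problems holds when $c$ is small and fails when $c$ is large.

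We have not determined the critical value of $c$. Nor do we claim that the primal iterates converge to a single point when the solution is not unique, or that the rates in Corollary~\ref{co:rates} are optimal. Those rates are slower than the $O(1/k)$ ergodic rate of the two-block method.

\end{document}
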